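# Universal measuring comonoids of Hopf monoids are Hopf: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a Hopf monoid and $B$ a commutative monoid in a locally presentable symmetric monoidal closed category. Hyland, López Franco and Vasilakopoulou proved that the universal measuring comonoid $P(A,B)$ is a Hopf monoid if the category satisfies the fundamental theorem of comodules, or if $A$ is cocommutative. We give a short direct proof that needs neither hypothesis. The coequalizer of the two sides of the antipode equation is again a measuring comonoid, so the universal property forces the two sides to agree.

## 1. Introduction

**Theorem 1.** *Let $\mathcal V$ be a locally presentable symmetric monoidal closed category, $A$ a Hopf (resp. op-Hopf) monoid in $\mathcal V$, and $B$ a commutative monoid. Then $P(A,B)$, with its canonical bimonoid structure, is a Hopf (resp. op-Hopf) monoid.*

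*More generally, this holds in any symmetric monoidal category with coequalizers, provided that $A\otimes-$ preserves them and $P(A,B)$ exists.*

### Previous results

Over a field $k$, the case $B=k$ is Sweedler's theorem that the finite dual of a Hopf algebra is Hopf [S]. Grunenfelder and Mastnak [GM] studied general commutative $B$ in this classical setting. Abuhlail, Gómez-Torrecillas and Wisbauer [AGW] treated finite duals over noetherian rings under a purity assumption.

The best general result I know is the main theorem of Hyland, López Franco and Vasilakopoulou [HLV, Theorem 10.11]. It is the first assertion of Theorem 1 under an extra hypothesis, the *fundamental theorem of comodules*: every comodule over every comonoid is a filtered colimit of dualizable comodules. Their proof has four stages.

1. It identifies the monoidal category of dualizable $P(A,B)$-comodules with a category of $A$-modules in a Kleisli category (6.3, 6.5, 7.1).
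2. It constructs duals in that category (10.8).
3. It uses the theory of Hopf monads [BLV] and a filtered colimit argument to show that $-\otimes P(A,B)$ is a Hopf comonad (10.1–10.6).
4. It recovers an antipode from the fusion operators (10.7).

A separate result, [HLV, Theorem 9.1], covers cocommutative $A$ without the extra hypothesis.

Porst and Street [PS] treat $P(A,R)$ over any commutative ring $R$, assuming that the canonical map $P(A,R)\to A^*$ is injective. A general lifting theorem of Goyvaerts and Vercruysse was published without such an assumption and later corrected by adding it [GV]. This approach does not recover the theorem of [HLV], because for general $B$ injectivity fails even over a field (Section 4).

### What is new

The proof below replaces all four stages by one coequalizer. It uses no comodules, duals, Kleisli categories, Hopf monads or fusion operators, and it defines the antipode directly. It also removes the fundamental theorem of comodules, cocommutativity and injectivity from the hypotheses. Local presentability is needed only to know that $P(A,B)$ and coequalizers exist. The known existence theorem is reproved in the appendix.

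Two ingredients are borrowed, and both are proved in full here.

- The bimonoid structure, the candidate antipode and calculation (4) below are the usual ones; see [HLV, Corollary 5.4 and the proof of Theorem 9.1].
- Calculation (5) is dual to the familiar fact that the antipode equation for an anti-homomorphism can be checked on algebra generators (see [T]). Porst used this fact and its dual to study limits and colimits of Hopf algebras [P1, P2].

The new step is to join them by Lemma 2, which does the work of the injectivity assumption and always holds.

## 2. Notation

Let $\mathcal V$ be symmetric monoidal, with unit object $I$. We use Sweedler notation for *morphisms of $\mathcal V$*. Letters name tensor factors, juxtaposition is multiplication, $1$ is the unit, and $\Delta x=x_1\otimes x_2$. A reordering of letters is an instance of the symmetry. By coherence, every formula below is an equation between well-defined morphisms; objects are not assumed to have elements.

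An *antipode* of a bimonoid $A$ is a morphism $s\colon A\to A$ with
$$s(a_1)a_2=\varepsilon(a)1=a_1s(a_2).$$
Putting $a=1$ gives $s(1)=1$. Also $s(aa')=s(a')s(a)$, since both sides are convolution inverses of the multiplication $A\otimes A\to A$.

A bimonoid is *Hopf* if it has an antipode. It is *op-Hopf* if it has an endomorphism $t$ with
$$t(a_2)a_1=\varepsilon(a)1=a_2t(a_1).$$
These equations say that $t$ is an antipode of $A^{\rm cop}$ (reversed comultiplication). Equally, they say that $t$ is an antipode of $A^{\rm op}$ (reversed multiplication).

Let $A$ and $B$ be monoids. A *measuring* is a comonoid $C$ with a morphism $\varphi\colon A\otimes C\to B$ such that
$$\varphi(aa',x)=\varphi(a,x_1)\,\varphi(a',x_2),\qquad \varphi(1,x)=\varepsilon(x)1. \tag{M}$$
When $\mathcal V$ is closed, this is the same as a monoid morphism from $A$ to the convolution monoid $[C,B]$.

The *universal measuring comonoid* $P=P(A,B)$ is a measuring $\langle-,-\rangle\colon A\otimes P\to B$ with the following property.

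> **(U)** For each measuring $(C,\varphi)$ there is exactly one comonoid morphism $f\colon C\to P$ with $\langle a,f(x)\rangle=\varphi(a,x)$.

We call $\langle a,f(x)\rangle$ the *pairing* of $f$. The pairing of a comonoid morphism is always a measuring. Hence two comonoid morphisms $C\to P$ with the same pairing are equal.

## 3. Proof of Theorem 1

Assume that $P=P(A,B)$ exists, that $\mathcal V$ has coequalizers, and that $A\otimes-$ preserves them. In the locally presentable closed case all three hold: $P$ exists by Proposition 3, $\mathcal V$ is cocomplete, and $A\otimes-$ is a left adjoint.

The one difficulty is that the map $x\mapsto S(x_1)x_2$ in the antipode equation is not known in advance to be a comonoid morphism. So (U) does not apply to it directly. The following lemma does.

**Lemma 2.** *Let $f,g\colon X\to P$ be morphisms of $\mathcal V$ with the same pairing, and let $q\colon P\to Q$ be their coequalizer in $\mathcal V$. If*
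$$\varepsilon f=\varepsilon g\qquad\text{and}\qquad (q\otimes q)\Delta f=(q\otimes q)\Delta g,$$
*then $f=g$.*

*Proof.* The morphism $A\otimes q$ is the coequalizer of $A\otimes f$ and $A\otimes g$. The three hypotheses therefore give morphisms $\varphi\colon A\otimes Q\to B$, $\varepsilon_Q\colon Q\to I$ and $\Delta_Q\colon Q\to Q\otimes Q$ with
$$\varphi(a,qx)=\langle a,x\rangle,\qquad \varepsilon_Qq=\varepsilon,\qquad \Delta_Qq=(q\otimes q)\Delta .$$
The axioms for $P$ give
$$
\begin{gathered}
(\Delta_Q\otimes \mathrm{id})\Delta_Q(qx)=qx_1\otimes qx_2\otimes qx_3=(\mathrm{id}\otimes\Delta_Q)\Delta_Q(qx),\\
(\varepsilon_Q\otimes\mathrm{id})\Delta_Q(qx)=qx=(\mathrm{id}\otimes\varepsilon_Q)\Delta_Q(qx),\\
\varphi(aa',qx)=\langle a,x_1\rangle\langle a',x_2\rangle=\varphi(a,(qx)_1)\,\varphi(a',(qx)_2),\\
\varphi(1,qx)=\varepsilon(x)1=\varepsilon_Q(qx)1 .
\end{gathered}
$$
Both $q$ and $A\otimes A\otimes q$ are coequalizers, hence epimorphisms, so we may cancel them. Thus $(Q,\varphi)$ is a measuring and $q$ is a comonoid morphism.

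By (U) there is a comonoid morphism $r\colon Q\to P$ with pairing $\varphi$. The comonoid morphisms $rq$ and $\mathrm{id}_P$ have the same pairing, so $rq=\mathrm{id}_P$. Hence $f=rqf=rqg=g$. ∎

### Step 1. The bimonoid structure

Let $A$ be a bimonoid and $B$ a commutative monoid. Then $\langle a_1,x\rangle\langle a_2,y\rangle$ is a measuring with comonoid $P\otimes P$. Indeed, its value at $a=1$ is $\varepsilon(x)\varepsilon(y)1$, and by (M) and commutativity of $B$,
$$\langle a_1a'_1,x\rangle\langle a_2a'_2,y\rangle
=\bigl(\langle a_1,x_1\rangle\langle a_2,y_1\rangle\bigr)\bigl(\langle a'_1,x_2\rangle\langle a'_2,y_2\rangle\bigr).$$
The monoid morphism $a\mapsto\varepsilon(a)1$ is a measuring with comonoid $I$. So (U) gives comonoid morphisms $P\otimes P\to P$ and $I\to P$, written as a product and a unit, with
$$\langle a,xy\rangle=\langle a_1,x\rangle\langle a_2,y\rangle,\qquad \langle a,1\rangle=\varepsilon(a)1. \tag{1}$$

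The comonoid morphisms $(xy)z$ and $x(yz)$ both have pairing $\langle a_1,x\rangle\langle a_2,y\rangle\langle a_3,z\rangle$, so they are equal. Likewise $1x=x=x1$, since all three have pairing $\langle a,x\rangle$. Thus $P$ is a bimonoid. This is its canonical structure, the one used in [HLV].

### Step 2. The candidate antipode

Now let $A$ have an antipode $s$. We have $\langle s(1),x\rangle=\varepsilon(x)1$ and, since $B$ is commutative,
$$\langle s(aa'),x\rangle=\langle s(a')s(a),x\rangle=\langle s(a),x_2\rangle\langle s(a'),x_1\rangle .$$
So $\langle s(a),x\rangle$ is a measuring with comonoid $P^{\rm cop}$. By (U) there is a morphism $S\colon P\to P$ with
$$\langle a,Sx\rangle=\langle s(a),x\rangle, \tag{2}$$
$$\Delta(Sx)=S(x_2)\otimes S(x_1),\qquad \varepsilon S=\varepsilon. \tag{3}$$

### Step 3. The antipode equations

Define $u,v,e\colon P\to P$ by
$$u(x)=S(x_1)x_2,\qquad v(x)=x_1S(x_2),\qquad e(x)=\varepsilon(x)1.$$
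We must show that $u=e=v$. We check the hypotheses of Lemma 2, first for $u$ and $e$.

By (3), $\varepsilon u=\varepsilon=\varepsilon e$. By (1), (2) and (M), the pairings agree:
$$\langle a,u(x)\rangle=\langle s(a_1),x_1\rangle\langle a_2,x_2\rangle=\langle s(a_1)a_2,x\rangle=\varepsilon(a)\varepsilon(x)1=\langle a,e(x)\rangle. \tag{4}$$
Since $\Delta$ is multiplicative, (3) gives
$$\Delta u(x)=S(x_2)x_3\otimes S(x_1)x_4=u(x_2)\otimes S(x_1)x_3 .$$
Let $q$ be the coequalizer of $u$ and $e$. Using $qu=qe$ once in each tensor factor, we get
$$
\begin{aligned}
(q\otimes q)\Delta u(x)&=qu(x_2)\otimes q\bigl(S(x_1)x_3\bigr)\\
&=qe(x_2)\otimes q\bigl(S(x_1)x_3\bigr)\\
&=q(1)\otimes qu(x)\\
&=q(1)\otimes qe(x)=(q\otimes q)\Delta e(x).
\end{aligned}\tag{5}
$$
Lemma 2 gives $u=e$.

For $v$ we have, in the same way, $\varepsilon v=\varepsilon e$ and $\langle a,v(x)\rangle=\langle a_1s(a_2),x\rangle=\langle a,e(x)\rangle$. Also
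$$\Delta v(x)=x_1S(x_4)\otimes x_2S(x_3)=x_1S(x_3)\otimes v(x_2).$$
If $q'$ is the coequalizer of $v$ and $e$, it follows that
$$(q'\otimes q')\Delta v(x)=q'\bigl(x_1S(x_3)\bigr)\otimes q'e(x_2)=q'v(x)\otimes q'(1)=(q'\otimes q')\Delta e(x).$$
Lemma 2 gives $v=e$. Hence $S$ is an antipode of $P$.

### Step 4. The op-Hopf case

If $A$ is op-Hopf, then $A^{\rm cop}$ is Hopf. It has the same underlying monoid as $A$, hence the same universal measuring $P$. The product on $P$ induced by $A^{\rm cop}$ has pairing
$$\langle a_2,x\rangle\langle a_1,y\rangle=\langle a,yx\rangle,$$
and the unit is unchanged. By (U), $P(A^{\rm cop},B)=P(A,B)^{\rm op}$ as bimonoids. This bimonoid is Hopf by Steps 2 and 3, so $P(A,B)$ is op-Hopf. ∎

## 4. The hypotheses that were removed

**The fundamental theorem of comodules.** This fails for modules over any commutative ring $R$ that has a non-flat module, for example $R=\mathbb Z$. Indeed, every module is a comodule over the comonoid $R$. The dualizable modules are the finitely generated projective ones, and their filtered colimits are flat.

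Theorem 1 applies nonetheless. In particular, *the generalized Sweedler dual $P(A,R)$ of any Hopf algebra over any commutative ring $R$ is a Hopf algebra*. So the injectivity assumption of [PS], which is described there as needed, can be dropped. Similarly, the result for $\mathbb N$-graded Hopf algebras in [HLV, Proposition 11.5] holds without cocommutativity.

**Injectivity.** If the transpose $P\to[A,B]$ of the universal measuring were a monomorphism, (4) would already give $u=e$. This can fail for vector spaces.

Take a field $k$ of characteristic different from $2$. Let $A=k[\mathbb Z/2]$, with its two characters $\chi$ and $\psi$, and let $B=k\times k$. By (U), the four algebra maps $A\to B$ give four distinct grouplike elements of $P$, which are therefore linearly independent. Their images in $\mathrm{Hom}_k(A,B)$ satisfy
$$(\chi,\chi)+(\psi,\psi)=(\chi,\psi)+(\psi,\chi).$$

## Appendix. Existence of $P(A,B)$

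The following result is known [HLV, Theorem 4.1]. We include a proof so that nothing above depends on [HLV]. It uses two textbook facts.

- **(a)** Let $F,G$ be parallel accessible functors between accessible categories. The *inserter*, whose objects are pairs $(X,\,FX\to GX)$, is accessible, and so is its forgetful functor. Given $\alpha,\beta\colon F\Rightarrow G$, the *equifier*, which is the full subcategory of objects $X$ with $\alpha_X=\beta_X$, is accessible [AR, 2.72, 2.76].
- **(b)** A cocomplete accessible category is complete [AR, 2.47].

**Proposition 3.** *In a locally presentable symmetric monoidal closed category, $P(A,B)$ exists for all monoids $A$ and $B$.*

*Proof.* Let $\mathcal M$ be the category of measurings, with comonoid morphisms that respect the measurings as arrows. We need a terminal object of $\mathcal M$.

Tensor powers preserve filtered colimits, because $\otimes$ does so in each variable. Constant functors and finite products of accessible functors are accessible. Hence
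$$FX=(X\otimes X)\times I\times[A,B]$$
is an accessible functor. By (a), the category $\mathcal K$ of pairs $(X,\,X\to FX)$ is accessible, as is its forgetful functor $W\colon\mathcal K\to\mathcal V$.

An object of $\mathcal K$ is an object $X$ with morphisms $\Delta,\varepsilon,\varphi$ subject to no axioms. Coassociativity, the two counit laws and the two equations (M) together say that two natural transformations $W\Rightarrow GW$ agree, where
$$GX=X^{\otimes3}\times X\times X\times[A\otimes A,B]\times B.$$
So $\mathcal M$ is an equifier, and is accessible by (a).

Let $(X_i)$ be a small diagram in $\mathcal M$, with colimit $X$ in $\mathcal V$. The morphisms $X_i\to FX_i\to FX$ induce $X\to FX$, making $X$ the colimit in $\mathcal K$. By naturality, the two morphisms $X\to GX$ agree on every $X_i$, so they are equal. Thus $X$ lies in $\mathcal M$, and $\mathcal M$ is cocomplete. By (b) it has a terminal object. ∎

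## References

[AGW] J. Y. Abuhlail, J. Gómez-Torrecillas and R. Wisbauer, *Dual coalgebras of algebras over commutative rings*, J. Pure Appl. Algebra 153 (2000), 107–120.

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

[BLV] A. Bruguières, S. Lack and A. Virelizier, *Hopf monads on monoidal categories*, Adv. Math. 227 (2011), 745–800.

[GM] L. Grunenfelder and M. Mastnak, *On bimeasurings*, J. Pure Appl. Algebra 204 (2006); arXiv:math/0409522.

[GV] I. Goyvaerts and J. Vercruysse, *On the duality of generalized Lie and Hopf algebras*, Adv. Math. 258 (2014), 154–190; corrected version, arXiv:1305.7447.

[HLV] M. Hyland, I. López Franco and C. Vasilakopoulou, *Hopf measuring comonoids and enrichment*, Proc. London Math. Soc. 115 (2017), 1118–1148. Numbering follows arXiv:1509.07632.

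[P1] H.-E. Porst, *Limits and colimits of Hopf algebras*, J. Algebra 328 (2011), 254–267.

[P2] H.-E. Porst, *The formal theory of Hopf algebras*, Parts I and II, Quaest. Math. 38 (2015).

[PS] H.-E. Porst and R. Street, *Generalizations of the Sweedler dual*, Appl. Categ. Structures 24 (2016); arXiv:1510.01797.

[S] M. E. Sweedler, *Hopf Algebras*, W. A. Benjamin, 1969.

[T] M. Takeuchi, *Free Hopf algebras generated by coalgebras*, J. Math. Soc. Japan 23 (1971), 561–582.
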